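\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1:} {\em #2}\par\medskip}
\newcommand{\pf}{\par\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Relativistic Perfect Fluids as Inert Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is obtained for a divergence-free perfect fluid energy tensor to describe a non-reacting {\em mixture} in local thermal equilibrium. It is purely hydrodynamic, it holds on whole compact flow tubes, and it allows the expansion to vanish on an arbitrary set. When it is satisfied, {\em three} components suffice locally and {\em five} globally, and both numbers are optimal among solutions of the Einstein equations. The mixture can be chosen thermodynamically stable and causal exactly when the indicatrix lies strictly between 0 and 1.

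Wherever their expansion does not vanish, all the Szekeres-Szafron space-times are shown to be binary mixtures, with explicit thermodynamic variables for class II. The least number of components of every Stephani universe is determined.

Mixtures of classical ideal gases are also characterized.
\end{abstract}

\section{Inert mixtures and energetic evolutions. The number of components}

When no reactions or diffusion take place, each element of a fluid keeps its chemical composition. That composition may nevertheless vary from one element to another. The energy tensor
\begin{equation}\label{T}
T=(\rho+p)\,u\otimes u+p\,g ,\qquad \nabla\cdot T=0 ,
\end{equation}
does not display this variation. We may therefore ask, for a given $T$, whether some inert medium can evolve in this way, and {\em how many components} it must have.

Coll and Ferrando posed this inverse problem in \cite{source}, and treated it for a simple (one-component) fluid in local thermal equilibrium ({\em l.t.e.}) by means of their criterion \cite{CF89}. With S\'aez they later obtained all the associated thermodynamic schemes \cite{CFS17} and the hydrodynamic form of the compressibility conditions \cite{compr}; see \cite{MF} for a recent application. The criterion is restrictive. It forces symmetries on the Stephani universes \cite{BC} and on the class I Szekeres-Szafron solutions \cite{KQS,FS}, and only special class II solutions satisfy it \cite{source,KQS,SSII}.

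Z\'arate and Quevedo \cite{ZQ} turned to binary mixtures whose concentration may change along the flow. Coll and Ferrando \cite{comment} showed that every perfect fluid solution is locally compatible with that scheme. There, however, the concentration obeys no evolution law: the reaction proceeds at whatever rate the given solution demands. Here every component is conserved, so that the equation of state closes the system (\ref{T}). Moreover, we ask for a single equation of state on a whole region, in which the fluid may both expand and contract.

In Section 2 we solve this problem (Theorem 1), give the local criterion for each number of components (Theorem 2), and prove that our bounds on this number are optimal (Theorem 3).

In Section 3 we count the components of the Szekeres-Szafron and Stephani space-times, including those that the simple fluid criterion rejects.

Section 4 deals with mixtures of classical ideal gases.

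Throughout, fields are smooth ($C^\infty$), the signature is $(-+++)$, $8\pi G=c=1$, and $\rho+p>0$. A dot denotes the derivative along $u$, and $\theta=\nabla\cdot u$, so that
\begin{equation}\label{energy}
\dot\rho=-(\rho+p)\,\theta .
\end{equation}

\section{Local thermal equilibrium of a mixture}

A {\em medium with $N$ components} is given by its specific energy $e(v,\xi)$, rest mass included, on an open set of states. Here $v=1/r>0$ is the specific volume, and $\xi=(s,c_1,\dots,c_{N-1})$ collects the specific entropy and the fractions $c_i>0$, with $c_N\equiv1-\sum_{i<N}c_i>0$. The Gibbs relation
\begin{equation}\label{gibbs}
de=\Theta\,ds-p\,dv+\sum_{i<N}\mu_i\,dc_i
\end{equation}
defines the temperature, the pressure and the chemical potentials. We require $\Theta>0$ and $h\equiv e+pv>0$. We also require connected adiabats: for each $\xi$, the allowed values of $v$ form an interval.

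We say that $T$ is an {\em l.t.e. evolution} of the medium if there are fields $v,\xi$ such that
\begin{equation}\label{evol}
\rho=\frac ev ,\qquad p=-e_v ,\qquad \nabla\cdot(c_i\,r\,u)=0\quad(i=1,\dots,N).
\end{equation}
The evolution is {\em admissible} if, at every state attained, the Hessian of $e$ is positive definite (thermodynamic stability) and $v_{sound}^2=v^2e_{vv}/h<1$ (causality). These are macroscopic requirements; no microscopic model of the medium is assumed.

We work on {\em tubes}. A tube is a compact region $K=I\times\Sigma$, where $I=[t_0,t_1]$, $\Sigma$ is a compact connected 3-manifold with or without boundary, and $u$ is a positive multiple of $\partial_t$. Every event is interior to a tube whose base $\Sigma$ is a ball. In a connected globally hyperbolic space-time filled by the fluid, every compact set lies in a tube, as one sees by transporting a smooth Cauchy surface along the flow.

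The known criterion, valid near generic events, is the following.

\stm{Theorem {\rm (Coll-Ferrando \cite{CF89,source})}}{For $\dot\rho\ne0$, $T$ is an l.t.e. evolution of a simple fluid if, and only if, the indicatrix $\chi\equiv\dot p/\dot\rho$ satisfies $d\chi\wedge dp\wedge d\rho=0$.}

What replaces it when the number of components is free and no event is left out? The answer involves a whole sequence of indicatrices.

\stm{Theorem 1}{On a tube $K=I\times\Sigma$, the tensor $T$ is an l.t.e. evolution of some medium if, and only if, the following two conditions hold.

{\rm (C1)} Any two events of one world-line of $K$ with equal $\rho$ have equal $p$.

{\rm (C2)} There are smooth functions $\chi_0=p,\ \chi_1,\ \chi_2,\dots$ on $K$ such that
\begin{equation}\label{chain}
\dot\chi_j=\chi_{j+1}\,\dot\rho\qquad(j\ge0).
\end{equation}
In that case $N$ components suffice whenever $\Sigma$ embeds in $\R^N$. In particular, five always suffice, and three suffice if $\Sigma$ is a ball. The evolution can be taken admissible, with the same $N$, if, and only if, {\rm (C2)} can be satisfied with
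\begin{equation}\label{real}
0<\chi_1<1 .
\end{equation}}

Where $\theta\neq0$, the $\chi_j$ are determined by $T$, and $\chi_1=\chi$. The proof rests on two lemmas. The first one removes the thermodynamic variables. It exploits the freedom to rescale $r$ by a function of $\xi$, which was used for $N=1$ in \cite{CFS17,compr}.

\stm{Lemma 1}{$T$ is an l.t.e. evolution with $N$ components on $K$ if, and only if, there are smooth maps $\xi:\Sigma\to\R^N$ and $\Pi:\R\times\R^N\to\R$ such that
\begin{equation}\label{Pi}
p=\Pi(\rho,\xi)\qquad\mbox{on }K .
\end{equation}
It can be taken admissible if, and only if, this is possible with $0<\Pi_\rho(\rho,\xi)<1$ on $K$.}

\pf Let $S$ be the compact set of the values of $(\rho,\xi)$ on $K$. By means of a cut-off function, it is enough to have $\Pi$ defined near $S$.

Suppose that (\ref{evol}) holds. The conservation laws give $\dot v=v\theta$ and $\dot c_i=0$. Then (\ref{energy}) gives $\dot e=-p\dot v$, and (\ref{gibbs}) gives $\dot s=0$. So $\xi$ is a function on $\Sigma$. Since $\partial_v(e/v)=-h/v^2<0$ and the adiabats are connected, $(\rho,\xi)$ are global coordinates on the set of states. In them the pressure is a smooth function $\Pi$, and
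\begin{equation}\label{sound}
\Pi_\rho=v^2e_{vv}/h .
\end{equation}
This proves both necessity statements.

Conversely, suppose that (\ref{Pi}) holds. Changing $\Pi$ away from $S$, we may assume $\rho+\Pi>0$ everywhere. After an affine change of $\xi$, we may assume that $\xi(\Sigma)$ lies in a bounded open set $Y$ on which $c_1,\dots,c_N>0$. Let $\Delta$ be a bounded open interval containing $\rho(K)$. On $\Delta\times Y$ put
\begin{equation}
\Lambda=\int_0^\rho\frac{d\rho'}{\rho'+\Pi(\rho',\xi)},\qquad
v=\exp(\phi-\Lambda),\qquad e=\rho v ,
\end{equation}
where $\phi=A_1s+A_2|\xi|^2$, with constants $A_1,A_2$. As $v$ decreases strictly with $\rho$, this defines $e(v,\xi)$ with connected adiabats. Moreover,
\[
de+\Pi\,dv=(\rho+\Pi)\,v\sum_a\frac{\partial(\phi-\Lambda)}{\partial\xi^a}\,d\xi^a .
\]
Hence the pressure is $\Pi$, the enthalpy is $h=(\rho+\Pi)v>0$, and $\Theta=h(\phi_s-\Lambda_s)$. For any $A_2$, a large $A_1$ makes $\Theta$ positive on $\Delta\times Y$. On $K$ we have $\dot\xi=0$ and, by (\ref{energy}), $\dot v=v\theta$. Thus (\ref{evol}) holds.

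Finally, let $0<\Pi_\rho<1$ on $S$. By (\ref{sound}), causality holds and $e_{vv}>0$. The Hessian of $e$ is then positive definite if its Schur complement $e_{\xi\xi}-e_{\xi v}e_{v\xi}/e_{vv}$ is. This complement is the Hessian $h_{\xi\xi}$ at constant $p$. Now $h=h_0\exp\phi$, where $h_0$ does not involve $\phi$. Therefore, at constant $p$,
\[
h^{-1}h_{\xi\xi}=(\ln h)_{\xi\xi}+(\ln h)_\xi\otimes(\ln h)_\xi\ \ge\ 2A_2\,{\rm Id}+(\ln h_0)_{\xi\xi}.
\]
The last term is bounded on $S$. It suffices to choose first $A_2$, and then $A_1$, large. \epf

The second lemma deals with the zeros of the expansion. It is a composite function theorem of the kind proved by Whitney for even functions and by Glaeser for analytic maps \cite{comp}, but here the function $\rho$ is only smooth and its critical points are arbitrary.

\stm{Lemma 2}{If {\rm (C1)} and {\rm (C2)} hold, there is a smooth function $\Pi$ on $\R\times\Sigma$ such that $\chi_j(t,x)=(\partial_\rho^j\Pi)(\rho(t,x),x)$ on $K$ for all $j\ge0$.}

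\pf The conclusion is preserved by partitions of unity on $\Sigma$. We may therefore take for $\Sigma$ a closed ball or half-ball of $\R^3$. Let
\[
F:K\to\R^4,\qquad F(t,x)=(\rho(t,x),x),\qquad E=F(K).
\]
We construct the would-be derivatives of $\Pi$ on $K$, show that they descend to $E$, and extend them.

{\em Step 1.} Call {\em chain} a sequence $f=(f_0,f_1,\dots)$ of smooth functions on $K$ with $\partial_tf_j=f_{j+1}\rho_t$. By (C2), $(\chi_j)$ is a chain. Define
\[
(D_0f)_j=f_{j+1},\qquad (D_if)_j=\partial_if_j-f_{j+1}\,\partial_i\rho\quad(i=1,2,3).
\]
These operators take chains into chains, because
\[
\partial_t(\partial_if_j-f_{j+1}\partial_i\rho)=(\partial_if_{j+1}-f_{j+2}\partial_i\rho)\,\rho_t .
\]
They commute, because $\partial_i\partial_k\rho$ is symmetric. For a multi-index $\alpha=(\alpha_0,\dots,\alpha_3)$, let $J_\alpha$ be the initial term of the chain $D^\alpha(\chi_j)$. Then $J_{(j,0,0,0)}=\chi_j$ and, denoting by $1_\mu$ the unit multi-indices,
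\begin{equation}\label{dJ}
dJ_\alpha=J_{\alpha+1_0}\,d\rho+\sum_iJ_{\alpha+1_i}\,dx^i .
\end{equation}

{\em Step 2.} Let $a,b$ be two events with $F(a)=F(b)$, at both of which $t_0<t<t_1$ and $\rho_t\ne0$. Then $F$ maps neighborhoods of $a$ and $b$ diffeomorphically onto one neighborhood of $F(a)$ in $\R\times\Sigma$. By (C1), both maps carry $p$ to the same function. By (\ref{dJ}), they carry $J_\alpha$ to its derivative $\partial^\alpha$. Hence $J_\alpha(a)=J_\alpha(b)$.

Now fix a world-line. Let $Z$ consist of the critical values and the two end values of $\rho$ on it. This set is compact and, by Sard's theorem, has measure zero. By the previous paragraph, there is a bounded Borel function $G$ such that $J_{\alpha+1_0}=G(\rho)$ at the events of the world-line where $\rho\notin Z$. At almost all of its other events $\rho_t=0$, since a local diffeomorphism pulls null sets back to null sets. Thus, for {\em any} two events $a,b$ of the world-line,
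\begin{equation}\label{subst}
J_\alpha(b)-J_\alpha(a)=\int_a^bG(\rho)\,\rho_t\,dt=\int_{\rho(a)}^{\rho(b)}G(\rho')\,d\rho' .
\end{equation}
(The substitution rule holds for continuous $G$, and extends to bounded Borel $G$ by bounded convergence.) It follows that $J_\alpha=\Pi_\alpha\circ F$ for some functions $\Pi_\alpha$ on $E$, which are continuous because $K$ is compact. Equation (\ref{subst}) then shows that $\partial_\rho\Pi_\alpha=\Pi_{\alpha+1_0}$ along every segment $x={\rm const}$ of $E$.

{\em Step 3.} Let $X=F(t,x)$ and $X'=F(t',x')$. Join them, first by the image of the straight segment from $(t,x)$ to $(t,x')$, and then by the segment from $F(t,x')$ to $X'$. The second piece lies in $E$ by the intermediate value theorem. Since $\rho$ is Lipschitz, the path has length at most $L|X'-X|$, with $L$ independent of the points. By (\ref{dJ}) on the first piece and by Step 2 on the second, we have $d\Pi_\alpha=\sum_\mu\Pi_{\alpha+1_\mu}dW^\mu$ along the path, $W$ being its running point. Put
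\[
H(W)=\sum_{|\beta|\le m}\Pi_{\alpha+\beta}(W)\,\frac{(X'-W)^\beta}{\beta!}.
\]
Along the path, the differential of this sum telescopes:
\[
dH=\sum_{|\beta|=m}\sum_\mu\Pi_{\alpha+\beta+1_\mu}(W)\,\frac{(X'-W)^\beta}{\beta!}\,dW^\mu .
\]
Integrating, we get, for all $\alpha$, $m$ and $X,X'\in E$,
\[
\Big|\Pi_\alpha(X')-\sum_{|\beta|\le m}\Pi_{\alpha+\beta}(X)\frac{(X'-X)^\beta}{\beta!}\Big|\le C_{\alpha,m}\,|X'-X|^{m+1}.
\]
Whitney's extension theorem \cite{Whitney} states that, under these estimates on a compact set $E$, there is $\Pi\in C^\infty(\R^4)$ with $\partial^\alpha\Pi=\Pi_\alpha$ on $E$. \epf

\noindent{\em Proof of Theorem 1.} If $T$ is an l.t.e. evolution, (\ref{Pi}) gives (C1), and it gives (C2) with $\chi_j=\partial^j_\rho\Pi(\rho,\xi)$. If the evolution is admissible, this $\chi_1$ satisfies (\ref{real}).

Conversely, assume (C1) and (C2), and let $\xi:\Sigma\to\R^N$ be an embedding. Extend the function of Lemma 2 from the closed submanifold $\R\times\xi(\Sigma)$ to $\R\times\R^N$. Then (\ref{Pi}) holds with $\Pi_\rho=\chi_1$, and Lemma 1 applies. Finally, every closed 3-manifold embeds smoothly in $\R^5$ \cite{Wall}; if $\Sigma$ has a boundary, we apply this to its double. \epf

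Some remarks help to place this result.

{\bf i)} If $\theta$ has no zeros on $K$, then (C1) and (C2) hold automatically. So every such tensor is the evolution of an inert mixture. The bounds $0\le\chi\le1$, given in \cite{source} as necessary for physical reality, are in their strict form also sufficient for admissibility.

{\bf ii)} At the zeros of $\theta$ the conditions are real restrictions. Take the closed Friedmann model with $R^2=1-t^2+f(t)$, $f=O(t^5)$. Then
\[
\dot\rho=12\,t+O(t^2),\qquad p=\rho/3-\ddot f/R^2 .
\]
Let $f=t^{2m+3}$ with $m\ge1$. Each application of $\dot\rho^{-1}\partial_t$ lowers the order of the last term by two. So $\chi_1,\dots,\chi_m$ are smooth, but $\chi_{m+1}$ has a pole at $t=0$. Here $d\chi\wedge dp\wedge d\rho=0$ and $\chi$ is close to $1/3$, and yet no medium produces this evolution across $t=0$. If instead $f$ is flat at $0$, with $t\ddot f>0$ for $t\neq0$, then (C2) holds and (C1) fails.

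{\bf iii)} For analytic $T$, (C2) implies (C1), so the criterion is local. This is clear on a world-line with constant $\rho$. On any other, near each event, $\rho-\rho_*=\pm\tau^m$ for an analytic parameter $\tau$. If the series of $p$ contained an exponent not divisible by $m$, the lowest one would produce a pole in some $\chi_j$. So $p$ is locally an analytic function of $\rho$, and analytic continuation along the real line is single-valued.

\medskip
Fewer components may of course be enough. Where $\theta\ne0$, this is decided by the forms
\begin{equation}
\omega_N\equiv d\rho\wedge dp\wedge d\chi_1\wedge\dots\wedge d\chi_N ,
\end{equation}
through an argument akin to the observability rank test of control theory \cite{HK}.

\stm{Theorem 2}{Let $\theta\ne0$ on an open set $O$. If $T$ is an l.t.e. evolution with $N$ components on $O$, then $\omega_N=0$. Conversely, if $\omega_N=0$ on $O$, then $T$ is such an evolution near each event of an open dense subset of $O$. It can be taken admissible if $0<\chi<1$.}

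\pf By (\ref{Pi}), the $N+2$ functions $\rho,\chi_0,\dots,\chi_N$ depend locally on the $N+1$ variables $(\rho,\xi)$. So $\omega_N=0$.

Conversely, put $\omega_{-1}=d\rho$. Given a non-empty open subset of $O$, let $m\le N$ be the least integer for which $\omega_m$ vanishes identically on it. Choose in it an event where $\omega_{m-1}\ne0$. Near that event $\chi_m=\Gamma(\rho,\chi_0,\dots,\chi_{m-1})$ with $\Gamma$ smooth. For $m=0$ this is already (\ref{Pi}). For $m\ge1$ it says that, on all nearby world-lines, the function $p(\rho)$ solves one and the same ordinary differential equation of order $m$. Its general solution $\Pi(\rho,\xi)$ depends smoothly on the $m$ initial values $\xi$ at a fixed $\rho$. We add $N-m$ constant labels and apply Lemma 1. \epf

For $N=1$ this is the Coll-Ferrando criterion, and $\omega_3$ vanishes identically. Binary mixtures are thus generically characterized by the single scalar equation
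\begin{equation}\label{binary}
d\chi_2\wedge d\chi\wedge dp\wedge d\rho=0 .
\end{equation}
It holds for every perfect fluid solution of the Einstein equations with a non-zero Killing vector, since this vector annihilates the four functions.

The two additional components in Theorem 1 have a topological origin, and the Einstein equations do not make them superfluous.

\stm{Theorem 3}{There is an analytic solution of the Einstein equations on a tube $[-\delta,\delta]\times\R P^3$, with $\theta>0$, $0<p<\rho$ and $0<\chi<1$, that is not an l.t.e. evolution of any medium with fewer than five components. Near each event of the slice $t=0$ it needs three.}

\pf Let $\xi_0:\R P^3\to\R^{10}$ be the analytic embedding given by the products $X^AX^B$, $A\le B$, of the coordinates of the unit sphere in $\R^4$. Put
\[
p=\frac\rho3+\sum_{a=1}^{10}\xi^a\,\frac{(\rho-6)^{a+1}}{(a+1)!}.
\]
For a metric $-dt^2+g_{ij}dx^idx^j$, consider the equations
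\[
{\cal E}_{ij}=0,\qquad \nabla\cdot T=0,\qquad \dot\xi=0,\qquad
\mbox{where }\ {\cal E}\equiv{\rm Ric}-T+\tfrac12({\rm tr}\,T)\,g .
\]
At $t=0$ let $g_{ij}$ be the unit round metric, $\partial_tg_{ij}=2g_{ij}$, $u=\partial_t$, $\rho=6$ and $\xi=\xi_0$. The Einstein constraints hold, because they do not involve $\xi$ and the other data are those of a Friedmann model.

Near these data the equations can be solved for $\partial_t^2g_{ij}$, $\partial_t\rho$, $\partial_tu^i$ and $\partial_t\xi$. The Cauchy-Kovalevskaya theorem gives local analytic solutions. By uniqueness and compactness, they join into a solution for small $|t|$. The Bianchi identities form a linear homogeneous system in normal form for ${\cal E}_{0\mu}$, with zero initial data. So ${\cal E}=0$. At $t=0$ we have $\theta=3$, $p=2$ and $\chi=1/3$, and the stated inequalities hold for small $\delta$.

On the slice $t=0$ we have $\chi_{a+1}=\xi_0^a$. Suppose that $p=\Pi(\rho,\zeta)$ with $N$ labels $\zeta$, as in Lemma 1. Then $\xi^a_0=(\partial_\rho^{a+1}\Pi)(6,\zeta)$, so the embedding $\xi_0$ factors smoothly through $\zeta$. Hence $\zeta$ is an injective immersion. Locally this requires $N\ge3$. On the whole tube it embeds $\R P^3$ in $\R^N$. By Hantzsche's theorem \cite{Hantzsche}, the torsion of the first homology group of a closed 3-manifold embedded in $\R^4$ is of the form $A\oplus A$. Since $H_1(\R P^3)=\mathbb Z_2$, we must have $N\ge5$. \epf

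\section{Szekeres-Szafron and Stephani space-times}

In this section the tubes are products $I\times\Sigma$ in the comoving coordinates of each metric. We take the solutions from \cite{source,Kras}.

The class II Szekeres-Szafron metrics are
\begin{equation}
ds^2=-dt^2+R^2\left\{Q^2dx^2+\frac{dy^2+dz^2}{[1+\frac k4(y^2+z^2)]^2}\right\},\qquad Q=B+P>0 ,
\end{equation}
where $R(t)>0$, $U(x)$, $V_1(x)$, $V_2(x)$ are free, $k\in\{0,\pm1\}$, and $P$ and $B(t,x)$ satisfy
\begin{equation}\label{B}
P=\frac{\frac12(y^2+z^2)U+yV_1+zV_2}{1+\frac k4(y^2+z^2)},\qquad
R^2\ddot B+3R\dot R\dot B=kB+U .
\end{equation}
Their expansion is $\theta=\partial_t\ln(R^3Q)$, and
\begin{equation}\label{prho}
p=-\frac{2R\ddot R+\dot R^2+k}{R^2},\qquad
\rho=\frac{2R\dot R\dot B+3Q\dot R^2+k(B+3P)-2U}{R^2Q}.
\end{equation}

Let $\cal Q$ be the three-dimensional space of the functions $q(t)$ for which $\kappa[q]\equiv R^2\ddot q+3R\dot R\dot q-kq$ is constant. By (\ref{B}), on each world-line $Q$ belongs to $\cal Q$, with $\kappa[Q]=U-kP$. Define the linear map
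\begin{equation}
\eta[q]\equiv2R^2\dot R\,\dot q+2R(\dot R^2-R\ddot R)\,q-2R\,\kappa[q].
\end{equation}

\stm{Lemma 3}{One has
\begin{equation}\label{eta}
\eta[Q]=(\rho+p)R^3Q,\qquad \frac d{dt}\eta[q]=\dot p\,R^3q\quad\mbox{for all }q\in{\cal Q}.
\end{equation}
For every tube there is a basis $q_0,q_1,q_2$ of $\cal Q$ such that $\eta[q_0]>0$ on $I$ and
\begin{equation}
Q=a_0q_0+a_1q_1+a_2q_2 ,
\end{equation}
with positive functions $a_0,a_1,a_2$ on $\Sigma$.}

\pf The first identity follows by adding the two expressions (\ref{prho}). In the second, both sides equal $2(\dot R^3+k\dot R-R^2\dddot R)\,q$.

The functions $Q/Q(t_0)$, one for each world-line, form a compact set in the affine plane $\{q\in{\cal Q}:q(t_0)=1\}$. This set and its convex hull lie in the open convex subset where $\eta[q]>0$ on $I$. Choose $q_0$ in that subset and outside the hull. A line separates $q_0$ strictly from the hull, which is therefore interior to a triangle with a vertex at $q_0$. Take for $q_1,q_2$ the other two vertices. \epf

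When $\dot p\ne0$, we may regard $\eta_j\equiv\eta[q_j]$ as a function of the pressure.

\stm{Theorem 4}{On any tube where $\dot p\,\theta\ne0$, every class II Szekeres-Szafron solution is an l.t.e. evolution of the binary mixture with enthalpy
\begin{equation}\label{h}
h(p,s,c_1)=c_1\eta_1(p)+c_2\eta_2(p)+\eta_0(p)\exp\frac{s-\sigma}{C},
\end{equation}
where $\sigma\equiv-c_1\ln c_1-c_2\ln c_2$ and $C$ is any positive constant. The thermodynamic variables are
\begin{equation}\label{fields}
c_i=\frac{a_i}{a},\qquad s=\sigma+C\ln\frac{a_0}{a},\qquad r=\frac{a}{R^3Q},\qquad \Theta=\frac{a_0\eta_0}{Ca},
\end{equation}
with $a\equiv a_1+a_2$. The evolution is admissible if, and only if, $0<\chi<1$.}

\pf The fields $c_i$ and $s$ are constant along the flow and $\dot r=-r\theta$, so both components are conserved. At the states (\ref{fields}), Lemma 3 gives
\[
h=\frac{\eta[Q]}a=(\rho+p)v,\qquad h_p=\frac{R^3Q}a=v,\qquad h_{pp}=\frac{v\theta}{\dot p}=-\frac v{(\rho+p)\chi},
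\]
and $h_s=\Theta$. Thus $h$, $h_p$, $h_s$ are positive and $h_{pp}\neq0$ on the set $p(I)\times\xi(\Sigma)$ of these states. The same holds on a product of an open interval and an open set containing it. There the Legendre transform $e=h-ph_p$ defines a medium, and $e=\rho v$ on the tube.

The exponent in (\ref{h}) is linear in $s$, with non-zero slope, and strictly convex in $c_1$. Since $\eta_0>0$, it follows that $h_{\xi\xi}$ is positive definite. As in Lemma 1, admissibility then reduces to $0<\chi<1$. \epf

The Gibbs potential of this medium is
\begin{equation}
h-\Theta s=\sum_{i=1}^2c_i\left[\eta_i(p)+C\Theta\Big(1-\ln\frac{C\Theta}{\eta_0(p)}\Big)+\Theta\ln c_i\right].
\end{equation}
This is the form of an {\em ideal solution} with constant specific heat $c_p=C$, in units where the gas constant is 1. The thermodynamic variables found in \cite{source,KQS,SSII} exist only under constraints on the free functions of $x$, whereas (\ref{fields}) imposes none. By continuity, the evolution is admissible whenever $R$ is the scale factor of a Friedmann model with $0<\chi<1$ and $Q/Q(t_0)$ is close enough to 1.

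The class I metrics have the form
\[
ds^2=-dt^2+w(z)^2(\Phi'+\Phi\nu')^2dz^2+\Phi^2e^{2\nu}(dx^2+dy^2),
\]
with $\Phi(t,z)$, $\nu(x,y,z)$, and a prime for $\partial_z$. Their pressure depends only on $t$, and
\begin{equation}\label{rhoI}
\rho=\frac{M'+3M\nu'}{\Phi^2(\Phi'+\Phi\nu')},\qquad M\equiv\Phi\,[\dot\Phi^2+k(z)] .
\end{equation}
After stereographic projection onto the unit sphere $S^3\subset\R^4$, with metric $d\Omega^2$, the Stephani universes read
\[
ds^2=-\Big(\ell(t)\frac{V_t}V\Big)^2dt^2+\frac{d\Omega^2}{V^2},\qquad V=f_0(t)+\sum_{A=1}^4f_A(t)X^A>0 .
\]
Their energy density depends only on $t$, and
\begin{equation}\label{St}
\rho_t=3(\rho+p)\,V_t/V\neq0 .
\end{equation}

\stm{Theorem 5}{{\rm (a)} On any tube where $\theta\ne0$, every class I Szekeres-Szafron solution is an l.t.e. evolution of a binary mixture.

{\rm (b)} For a Stephani universe on $I\times\Sigma$, $\Sigma\subset S^3$, let $n$ be the dimension of the linear span of $f_0,\dots,f_4$ on $I$. The least number of components is
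\[
\begin{array}{c|ccccc}
 & n\le2 & n=3 & n=4 & n=5,\ \Sigma\ne S^3 & n=5,\ \Sigma=S^3\\ \hline
N & 1&2&3&3&4
\end{array}
\]
In both cases the evolution can be taken admissible if, and only if, $0<\chi<1$.}

\pf (a) By (\ref{rhoI}), $\rho$ is a smooth function of $t$ and of $\xi=(z,\nu')$. Its $t$-derivative does not vanish on a product neighborhood of $I\times\xi(\Sigma)$. So $t$, and with it $p$, is a smooth function of $(\rho,\xi)$, and Lemma 1 applies.

(b) The functions $V(t,\cdot)$, $t\in I$, span an $n$-dimensional space $\cal V$ of affine functions on $S^3$. Choose a basis $V(t_0,\cdot),V(\tau_1,\cdot),\dots,V(\tau_{n-1},\cdot)$ and put $\xi^a=V(\tau_a,\cdot)/V(t_0,\cdot)$. By (\ref{St}), $p$ is a smooth function of $(t,\xi)$, and $t$ is a smooth function of $\rho$. So $\max(1,n-1)$ components suffice. If $\Sigma\ne S^3$, then $\Sigma$ embeds in $\R^3$, and three also suffice by Theorem 1.

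Conversely, let $p=\Pi(\rho,\zeta)$ with $N$ labels $\zeta$. Integrating (\ref{St}) from $t_0$ to $\tau_a$ shows that $\xi^a$ is a smooth function of $\zeta$. Hence ${\rm rank}\,d\zeta\ge{\rm rank}\,d\xi$ at every point. The linear relations among the $d\xi^a$ at a point $X_*$ correspond to the elements of $\cal V$ that vanish at $X_*$ together with their differential. The only affine functions on $S^3$ with this property are the multiples of $1-X_*\cdot X$. As $X_*$ runs over an open set, they span all the affine functions. So, for $n\le4$, the rank of $d\xi$ is $n-1$ somewhere in $\Sigma$. For $n=5$ it is 3 everywhere, and $\zeta$ is an immersion. Since a closed 3-manifold cannot be immersed in $\R^3$, the case $\Sigma=S^3$ requires $N\ge4$.

In all these constructions $\Pi_\rho=\chi$, which gives the last assertion. \epf

For $\dot p\neq0$, a class I solution can be a simple fluid only if it admits a three-dimensional isometry group \cite{KQS,FS}. All the others therefore need exactly two components. In (b), the column $n\le2$ is the result of Bona and Coll \cite{BC}. Barnes \cite{Barnes} showed that a Stephani universe has a Killing vector precisely when $n\le3$. Thus it is a binary mixture if, and only if, it has a Killing vector.

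\section{Which perfect fluids are mixtures of ideal gases?}

So far the equation of state has been ours to choose. Let us now prescribe the components to be classical ideal gases at a common temperature:
\begin{equation}\label{gas}
pv=k\Theta,\qquad e=1+c_v\Theta,\qquad k=\sum_ic_ik_i,\qquad c_v=\sum_ic_ic_{v,i},
\end{equation}
with positive constants $k_i$, $c_{v,i}$. The entropy is $s=c_v\ln\Theta+k\ln v$, plus a function of the fractions. For a single gas, $\gamma\equiv(\rho+p)\chi/p$ must be a constant \cite{source,CIG}. For a mixture it need only be constant along the flow.

\stm{Theorem 6}{On a tube where $p>0$, $T$ is an l.t.e. evolution of a mixture of classical ideal gases if, and only if, there is a smooth function $\gamma>1$ such that
\begin{equation}\label{gamma}
\dot p=-\gamma\,p\,\theta,\qquad \dot\gamma=0,\qquad (\gamma-1)\rho>p .
\end{equation}
Two gases then suffice, whatever the topology of the tube.}

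\pf For the mixture (\ref{gas}) put $\gamma=1+k/c_v$. Since $\dot c_i=\dot s=0$, both $\gamma$ and $pv^\gamma$ are constant along the flow. Moreover $\rho-p/(\gamma-1)=r>0$. This gives (\ref{gamma}).

Conversely, assume (\ref{gamma}), and choose constants with $1<\gamma_1<\gamma<\gamma_2$ on the tube. Take two gases with $c_{v,i}=1$ and $k_i=\gamma_i-1$, and put
\[
c_1=\frac{\gamma_2-\gamma}{\gamma_2-\gamma_1},\qquad r=\rho-\frac p{\gamma-1},\qquad \Theta=\frac p{(\gamma-1)\,r}.
\]
Then $k=\gamma-1$, $pv=k\Theta$ and $\rho=r(1+\Theta)$. Finally $\dot c_1=0$ and, by (\ref{energy}) and (\ref{gamma}),
\[
\dot r=-(\rho+p)\theta+\frac{\gamma p\,\theta}{\gamma-1}=-r\theta .
\]
\epf

Two consequences deserve mention.

{\bf i)} Where $\theta\ne0$, the two equations in (\ref{gamma}) reduce to
\begin{equation}
\chi_2=\frac{\chi\,(\rho\chi-p)}{p\,(\rho+p)} ,
\end{equation}
a particular solution of (\ref{binary}) that can be checked directly on $T$.

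{\bf ii)} The media of Theorem 4 cannot be replaced by mixtures of classical ideal gases, except for barotropic solutions. Indeed, by (\ref{gamma}), on each world-line $Q$ would be proportional to $R^{-3}p^{-1/\gamma}$. For different values of $\gamma$ these functions are linearly independent. Since $\cal Q$ has dimension three and $\Sigma$ is connected, $\gamma$ would be constant. By (\ref{eta}), $\rho$ would then depend only on $t$.

\end{document}
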